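\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\ta}{\widetilde{a}}
\newcommand{\ou}{\overline{u}}
\begin{document}
\title{Large time behavior of arbitrary solutions\\ to a haptotaxis model for oncolytic virotherapy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the no-flux initial-boundary value problem for the virotherapy model
\[
\left\{\begin{array}{l}
u_t=\Delta u-\nabla\cdot(u\nabla v)-\rho uz,\\
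v_t=-(u+w)v,\\
w_t=D_w\Delta w-w+uz,\\
z_t=D_z\Delta z-z-uz+\beta w,
\end{array}\right.
\]
in a smoothly bounded domain $\Omega\subset\R^n$, where $D_w,D_z,\beta>0$ and $\rho\ge0$. For $n=2$, stabilization is known when $\beta<1$, and for general $\beta$ when the initial data are close to suitable constants.

We determine the large time behavior in every dimension, for all parameters and for regular data of any size. Each solution is global, and $(u,v)$ converges exponentially to $(u_\infty,0)$ with a constant $u_\infty>0$. If $\rho>0$, then always $u_\infty<\frac1{(\beta-1)_+}$, and $(w,z)$ decays exponentially. If $\rho=0$, then $(w,z)$ decays, tends to a positive constant vector, or grows exponentially, according to whether the mean of $u(\cdot,0)$ lies below, at, or above $\frac1{(\beta-1)_+}$. In all cases we find the exact rate and the profile of $(w,z)$.
\end{abstract}

\section{Introduction}
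Oncolytic virotherapy attacks a tumor with viruses which infect cancer cells, multiply inside them and are set free upon lysis. One obstacle to its success is the extracellular matrix (ECM). To describe its influence, Alzahrani, Eftimie and Trucu (\cite{AET}) proposed a model in which cancer cells move up gradients of the immobile ECM. We consider the version without cell proliferation and ECM renewal,
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=\Delta u-\nabla\cdot(u\nabla v)-\rho uz, & x\in\Omega,\ t>0,\\[1mm]
v_t=-(u+w)v, & x\in\Omega,\ t>0,\\[1mm]
w_t=D_w\Delta w-w+uz, & x\in\Omega,\ t>0,\\[1mm]
z_t=D_z\Delta z-z-uz+\beta w, & x\in\Omega,\ t>0,\\[1mm]
(\nabla u-u\nabla v)\cdot\nu=\partial_\nu w=\partial_\nu z=0, & x\in\partial\Omega,\ t>0,\\[1mm]
(u,v,w,z)(x,0)=(u_0,v_0,w_0,z_0)(x), & x\in\Omega,
\end{array}\right.
\end{equation}
in a bounded domain $\Omega\subset\R^n$. Here $u$, $w$, $z$ and $v$ are the densities of uninfected cells, infected cells, virions and ECM, and $\beta$ is the virus production rate.

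The existing theory of (\ref{0}) is mainly due to Tao and Winkler and concerns planar domains. There, classical solutions are global (\cite{TW1}), and they are bounded and stabilize if $\beta<1$ (\cite{TW3}). For $\beta>1$ the number $\frac1{\beta-1}$ enters. When $\rho=0$, solutions are unbounded if the mean $\ou_0$ of $u_0$ exceeds this number, while for smaller means boundedness was shown under the assumption $v_0\equiv0$ (\cite{TW2}). When $\rho=1$, one has $\liminf_{t\to\infty}\inf_\Omega u(\cdot,t)\le\frac1{\beta-1}$ (\cite{TW4}).

The result closest to ours is \cite[Theorem 1.1]{TW5}. It asserts convergence to some $(u_\infty,0,0,0)$ provided that $u_0$ is uniformly close to a constant $\gamma\in(0,\frac1{(\beta-1)_+})$ and that $v_0$, $\rho w_0$ and $\rho z_0$ are small. For variants with a logistic source, stabilization has likewise been obtained for $n=2$ and $\beta<1$ (\cite{Chen}, \cite{WX1}), and for $n=3$ under smallness conditions (\cite{WX2}). To our knowledge it has remained open whether large solutions of (\ref{0}) with $\beta\ge1$ and $\rho>0$ are bounded, even when $n=2$.

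\medskip\noindent
{\bf Main result.}\quad We remove all smallness assumptions and all restrictions on the parameters and the dimension. We only suppose that
\begin{equation}\label{init}
\left\{\begin{array}{l}
u_0,v_0,w_0,z_0\in\bigcup_{\vartheta\in(0,1)}C^{2+\vartheta}(\bom)\mbox{ are nonnegative, with }u_0\not\equiv0,\ w_0+z_0\not\equiv0,\\[1mm]
\mbox{and }\partial_\nu u_0=\partial_\nu v_0=\partial_\nu w_0=\partial_\nu z_0=0\mbox{ on }\partial\Omega.
\end{array}\right.
\end{equation}
For $\gamma>0$ we let
\[
\lambda(\gamma):=-1-\frac\gamma2+\sqrt{\frac{\gamma^2}4+\beta\gamma}\;>-1
\]
be the larger root of $(1+\lambda)(1+\lambda+\gamma)=\beta\gamma$. It has the same sign as $(\beta-1)\gamma-1$. As usual, $\frac1{(\beta-1)_+}=\infty$ if $\beta\le1$.

\begin{theo}\label{main}
Let $n\ge1$, let $\Omega\subset\R^n$ be a bounded domain with smooth boundary, let $D_w,D_z,\beta>0$ and $\rho\ge0$, and assume (\ref{init}). Then (\ref{0}) has a unique solution in $(C^{2,1}(\bom\times[0,\infty)))^4$. There are positive constants $u_\infty,\kappa,\delta$ and $C$ such that with $\lambda:=\lambda(u_\infty)$, for all $t>0$ we have
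\begin{equation}\label{m1}
\|u(\cdot,t)-u_\infty\|_{L^\infty(\Omega)}\le Ce^{-\delta t},\qquad
\|v(\cdot,t)\|_{L^\infty(\Omega)}\le Ce^{-u_\infty t}
\end{equation}
and
\begin{equation}\label{m2}
\|e^{-\lambda t}w(\cdot,t)-\kappa u_\infty\|_{L^\infty(\Omega)}
+\|e^{-\lambda t}z(\cdot,t)-\kappa(1+\lambda)\|_{L^\infty(\Omega)}\le Ce^{-\delta t}.
\end{equation}
\begin{itemize}
\item[(i)] If $\rho>0$, then $u_\infty<\frac1{(\beta-1)_+}$. Hence the solution is bounded and converges exponentially to $(u_\infty,0,0,0)$. Each number in $(0,\frac1{(\beta-1)_+})$ is the limit $u_\infty$ of some solution.
\item[(ii)] If $\rho=0$, then $u_\infty=\ou_0$. Hence $(w,z)$ decays exponentially if $(\beta-1)\ou_0<1$, converges to $(\kappa\ou_0,\kappa)$ if $(\beta-1)\ou_0=1$, and grows exponentially at each point of $\bom$ if $(\beta-1)\ou_0>1$.
\end{itemize}
\end{theo}
Thus for $\rho>0$ the therapy described by (\ref{0}) never eradicates the tumor, but for $\beta>1$ it always leaves a density strictly below $\frac1{\beta-1}$.

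\medskip\noindent
{\bf Organization of the paper.}\quad In Section \ref{s3} we find an estimate for $z$ which uses nothing about $u$ but its sign. It shows that $\rho\|z(\cdot,t)\|_{L^\infty(\Omega)}$ is integrable in time, and this replaces the smallness hypothesis in \cite{TW5}.

The haptotactic gradient is then controlled through the function $I=\int\frac{|\nabla u|^2}u\,dt$ of $x$ alone. In Section \ref{s4} we localize a variant of the entropy identity known from angiogenesis models (\cite{CPZ}) and run an iteration of Campanato type (\cite{Cam}). This gives decay of suitably scaled integrals of $I$ over small balls whenever either $v$ or $\int u\,dt$ is small on average. In Section \ref{s5} a Harnack-type estimate shows that one of these two conditions holds near each point. This yields global existence and a bound for $u$. Section \ref{s6} derives the asymptotics.

Local entropy estimates have recently also been used, in arbitrary dimension, for chemotaxis with a consumed signal that diffuses (\cite{SWY}). Our argument does not rely on that work.

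\section{Preliminaries. Local existence and heat kernel estimates}
We keep the assumptions of Theorem \ref{main} throughout. We write $\|\cdot\|_p$ for the norm in $L^p(\Omega)$, $\overline\varphi$ for the mean of $\varphi$ over $\Omega$, and $e^{t\Delta}$ for the Neumann heat semigroup. Under the customary substitution $a:=ue^{-v}$ (\cite{FT}), the first equation in (\ref{0}) becomes
\begin{equation}\label{a}
a_t=e^{-v}\nabla\cdot(e^v\nabla a)+a(ae^v+w)v-\rho az,\qquad \partial_\nu a|_{\partial\Omega}=0.
\end{equation}

\begin{lem}\label{loc}
There exist a maximal $T\in(0,\infty]$ and a unique solution of (\ref{0}) in $(C^{2,1}(\bom\times[0,T)))^4$. It satisfies $0\le v\le V:=\|v_0\|_\infty$ and $\io u\le\io u_0$, and $u,w,z$ are positive in $\bom\times(0,T)$. If $T<\infty$, then $(a,v,w,z)(\cdot,t)$ is unbounded in $(C^1(\bom))^4$.
\end{lem}
\proof
Write the diffusion term in (\ref{a}) as $\Delta a+\nabla v\cdot\nabla a$. The lower order terms in the equations for $a,w,z$ then map $(C^1(\bom))^4$ into $C^0(\bom)$, and $-(ae^v+w)v$ maps it into $C^1(\bom)$. These maps are Lipschitz on bounded sets. The semigroup is strongly continuous on $\{\varphi\in C^1(\bom):\partial_\nu\varphi=0\}$, and $\|e^{t\Delta}\|_{C^0\to C^1}\le Ct^{-1/2}$ for $t\le1$. The contraction principle therefore gives a unique mild solution, on an interval whose length depends only on the $C^1$ norms of the data.

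By parabolic $L^p$ theory, $a,w,z$ and their gradients are H\"older continuous. By the ODE for $v$, so are $v$ and $\nabla v$. Schauder theory and the ODE now give the stated regularity. The sign properties follow from the strong maximum principle, since the system for $(w,z)$ is cooperative. The mass bound follows by integration.
\qed

For $x\in\bom$ let $\Omega_r(x):=\Omega\cap B_r(x)$. As $\partial\Omega$ is smooth, there is $r_\Omega\in(0,1]$ such that for $r\le r_\Omega$ each $\Omega_r(x)$ is star-shaped with respect to a ball of radius $r/8$. The scaled Poincar\'e and Sobolev inequalities thus hold on these sets with uniform constants. So does the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\int_{\Omega_r}|\varphi|^{2+\frac2n}\le C\Big(\|\nabla\varphi\|_{L^2(\Omega_r)}+\frac1r\|\varphi\|_{L^2(\Omega_r)}\Big)\|\varphi\|_{L^2(\Omega_r)}^{1+\frac2n}.
\end{equation}
For $t\in(0,2]$ and $i,j\in\{0,1\}$, the Neumann heat kernel $G$ satisfies
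\begin{equation}\label{G}
|\nabla_x^i\nabla_y^jG(x,y,t)|\le Ct^{-\frac{n+i+j}2}e^{-\frac{|x-y|^2}{Ct}},
\qquad G(x,y,t)\ge\frac1Ct^{-\frac n2}\ \mbox{ if }|x-y|\le\sqrt t.
\end{equation}
See \cite{Mora} and \cite{CK}; the bounds with $j=1$ follow from those with $j=0$ by symmetry and the semigroup property. We set
\[
[\varphi]_r:=\sup_{x\in\bom}\,r^{-n}\int_{\Omega_r(x)}|\varphi|.
\]
Covering by balls shows that $[\varphi]_R\le C[\varphi]_r$ for $R\ge r$. Together with (\ref{G}) it also shows that for $t\in(0,2]$,
\begin{equation}\label{GM}
\sup_{x\in\Omega}\io\big(|\nabla_xG|+|\nabla_yG|\big)(x,y,t)|\varphi(y)|\,dy\le\frac C{\sqrt t}[\varphi]_{\sqrt t},
\qquad [\varphi]_{\sqrt t}\le C\big\|e^{t\Delta}|\varphi|\big\|_\infty.
\end{equation}
Finally, for $0\le t_1<t<T$ we have
\begin{equation}\label{Duh}
u(\cdot,t)=e^{(t-t_1)\Delta}u(\cdot,t_1)+\int_{t_1}^t\!\io\nabla_yG(\cdot,y,t-s)\cdot(u\nabla v)(y,s)\,dy\,ds-\rho\int_{t_1}^te^{(t-s)\Delta}(uz)\,ds.
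\end{equation}
From now on the solution is fixed, and constants $C$ may depend on it.

\section{A bound for $z$. Pointwise estimates for $u$ and $v$}\label{s3}
Let $\sigma(t):=\|z(\cdot,t)\|_\infty$ and $m(t):=\io(w+z)(\cdot,t)$. The term $uz$ enters the last two equations in (\ref{0}) with opposite signs. Such a structure is usually exploited by duality (\cite{HMP}). Here it is enough to note that the two semigroups commute.

\begin{lem}\label{z}
The function $\sigma$ is bounded on bounded subsets of $[0,T)$, and $\sigma(t)\le Cm(t-1)$ whenever $1\le t<T$.
\end{lem}
\proof
Let $K_w(t):=e^{t(D_w\Delta-1)}$ and $K_z(t):=e^{t(D_z\Delta-1)}$, and let $*$ denote convolution in time. Then
\[
w=K_ww_0+K_w*(uz)\qquad\mbox{and}\qquad Z:=z+K_z*(uz)=K_zz_0+\beta K_z*w.
\]
Since $K_z*K_w*(uz)=K_w*K_z*(uz)\le K_w*Z$, it follows that
\[
0\le z\le Z\le K_zz_0+\beta K_z*(K_ww_0)+\beta K_w*Z.
\]
Fix $t<T$, and put $D:=\min\{D_w,D_z\}$ and $y(s):=\|e^{D(t-s)\Delta}Z(\cdot,s)\|_\infty$ for $s\in[0,t]$. The heat semigroup preserves order and is contractive in $L^\infty(\Omega)$. Hence
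\[
y(s)\le(1+\beta t)\|e^{Dt\Delta}(w_0+z_0)\|_\infty+\beta\int_0^sy,
\]
and Gronwall's lemma gives $\sigma(t)\le(1+\beta t)e^{\beta t}\|e^{Dt\Delta}(w_0+z_0)\|_\infty$. This proves the first claim. For the second we take $t-1$ as the initial time and use that $e^{D\Delta}$ is bounded from $L^1(\Omega)$ to $L^\infty(\Omega)$.
\qed

For integers $j\in[0,T)$ let $\sigma_j$ be the supremum of $\sigma$ over $[j,j+1)\cap[0,T)$, and let $S(t):=\sum_{j\le t}\sigma_j$. The mass balance turns Lemma \ref{z} into a summability property.

\begin{lem}\label{sum}
If $\rho>0$, then $\int_0^Tm<\infty$ and $\sum_j\sigma_j<\infty$. For any $\rho\ge0$,
\begin{equation}\label{S}
S(t)\le C\Big(1+\int_0^tw(x,s)\,ds\Big)\qquad\mbox{for all $x\in\bom$ and }t\in(0,T).
\end{equation}
\end{lem}
\proof
As $m'\le\beta m$, Lemma \ref{z} gives $\sigma_j\le C\int_{j-2}^{j-1}m$ for $j\ge2$. Moreover, $\int_0^t\io z\le\io z_0+\beta\int_0^t\io w$. Therefore
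\[
S(t)\le C+C\int_0^{(t-1)_+}\!\!\io w.
\]
This implies (\ref{S}), because $w(\cdot,s+1)\ge K_w(1)w(\cdot,s)\ge\frac1C\io w(\cdot,s)$ by positivity of $G$. If $\rho>0$, then $\frac d{dt}\io(u+\rho w)=-\rho\io w$ shows that $\int_0^T\io w<\infty$, and the remaining claims follow.
\qed

In particular, $\rho\sigma$ is always bounded and integrable on $(0,T)$. The comparison argument of \cite[Section 3]{TW5} is thus available for all data.

\begin{lem}\label{low}
For each $\tau\in(0,T)$ we have $\inf_{\Omega\times(\tau,T)}u>0$. In particular, if $T=\infty$ then $\|v(\cdot,t)\|_\infty\to0$ as $t\to\infty$.
\end{lem}
\proof
By (\ref{a}), $a_t\ge e^{-v}\nabla\cdot(e^v\nabla a)-\rho\sigma(t)a$. Hence $u\ge a\ge\min_{\bom}a(\cdot,\tau)\cdot\exp(-\rho\int_0^T\sigma)$ for $t\ge\tau$. It remains to note that $v_t\le-uv$.
\qed

\section{Local estimates for the time-integrated Fisher information}\label{s4}
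In this section and the next we take
\[
0<\tau<T'<T,\qquad x_0\in\bom,\qquad 0<r\le r_\tau:=\min\{r_\Omega,\tfrac12\sqrt\tau\},
\]
and write $\Omega_r:=\Omega_r(x_0)$. {\em Constants $C$ are independent of $\tau,T',x_0$ and $r$. Constants $C_\tau$ may depend on $\tau$, but not on $T',x_0$ or $r$.}

\begin{defi}
For $t\in[\tau,T']$ let $U(\cdot,t):=\int_\tau^tu$ and $W(\cdot,t):=\int_\tau^tw$. Then $v=v(\cdot,\tau)e^{-U-W}$, and
\begin{equation}\label{b}
\nabla v=-v\nabla U+b\qquad\mbox{with}\qquad b:=e^{-U-W}\nabla v(\cdot,\tau)-v\nabla W.
\end{equation}
We define the functions
\[
I:=\int_\tau^{T'}\frac{|\nabla u|^2}u\,dt\qquad\mbox{and}\qquad \xi:=v(\cdot,\tau)\min\{U(\cdot,T'),1\}
\]
on $\bom$, and the local quantities
\begin{align*}
J(r)&:=r^{2-n}\int_{\Omega_r}I, & E(r)&:=r^{-n}\int_\tau^{T'}\min_{c\ge0}\int_{\Omega_r}(\sqrt u-c)^2\,dx\,dt,\\
A(r)&:=r^{-n}\int_{\Omega_r}U(\cdot,T'), & \Xi(r)&:=r^{-n}\int_{\Omega_r}\xi.
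\end{align*}
Lower order terms will be measured by the finite numbers
\[
L:=1+\sup_{\Omega\times(\tau,T')}e^U|b|,\qquad
M:=1+\sup_{j\in\mathbb{N}_0,\ 0<s\le1}s^{\frac12}\Big[\int_{(j,j+1)\cap(\tau,T')}u\,dt\Big]_s,\qquad \Lambda:=L^2+M.
\]
\end{defi}
Clearly $E\le A$ and $\Xi\le VA$. By Lemma \ref{sum},
\begin{equation}\label{abs}
\rho\int_\tau^{T'}\sigma(t)\int_{\Omega_r}u\le CMr^{n-\frac12}.
\end{equation}
Since $v$ is degraded wherever $u$ is present, $I$ controls the haptotactic drift pointwise.

\begin{lem}\label{pt}
In $\Omega$ we have
\begin{equation}\label{p1}
\int_\tau^{T'}u|\nabla v|^2dt\le\xi^2I+L^2,\qquad \int_\tau^{T'}u|\nabla v|\,dt\le V\sqrt I+L,
\end{equation}
and
\begin{equation}\label{p2}
|\nabla v(\cdot,t)|\le(V\sqrt I+L)e^{-\frac12U(\cdot,t)}\qquad\mbox{for all }t\in[\tau,T'].
\end{equation}
\end{lem}
\proof
The Cauchy--Schwarz inequality gives $|\nabla U|^2\le UI$. Hence $|\nabla v|\le(v(\cdot,\tau)\sqrt{UI}+L)e^{-U}$ by (\ref{b}), which implies (\ref{p2}). For (\ref{p1}) we use $u=U_t$, together with $2\int_0^Use^{-2s}ds\le\min\{U^2,1\}$ and $\int_0^\infty\sqrt se^{-s}ds<1$.
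\qed

The next lemma is an inequality of Caccioppoli type on the whole cylinder $\Omega_r\times(\tau,T')$. It needs no smallness of $v$.

\begin{lem}\label{cac}
We have $\io I\le C_\tau\Lambda$ and
\begin{equation}\label{c0}
J(\tfrac r4)\le\tfrac18J(r)+CE(r)+C_\tau\Lambda r^{\frac32}.
\end{equation}
\end{lem}
\proof
Let $\mathbf j:=\nabla u-u\nabla v$. For a positive $C^1$ function $k=k(t)$ put
\[
H:=u\ln\frac uk-u+k+\frac v2|\nabla U|^2\ge0.
\]
As $v_t\le0$ and $-u\ln\frac uk\le k$, we have $H_t\le\ln\frac uk\,\nabla\cdot\mathbf j+\rho\sigma k+\frac{k'}k(k-u)+v\nabla U\cdot\nabla u$. By (\ref{b}),
\[
-\frac{\nabla u}u\cdot\mathbf j+v\nabla U\cdot\nabla u=-\frac{|\nabla u|^2}u+b\cdot\nabla u\le-\frac{|\nabla u|^2}{2u}+\frac u2|b|^2.
\]
Since $\mathbf j\cdot\nu=0$ on $\partial\Omega$, for each smooth $\zeta=\zeta(x)\ge0$ we obtain
\begin{equation}\label{c1}
\frac d{dt}\io\zeta H+\frac12\io\zeta\frac{|\nabla u|^2}u
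\le-\io\ln\frac uk\,\mathbf j\cdot\nabla\zeta+\frac{k'}k\io\zeta(k-u)+\rho\sigma k\io\zeta+\frac12\io\zeta u|b|^2.
\end{equation}
Here $\int_\tau^{T'}u|b|^2dt\le L^2$. The choice $\zeta\equiv k\equiv1$ thus proves the first claim.

Now take $\chi\in C_0^\infty(B_r(x_0))$ equal to $1$ on $B_{r/2}(x_0)$, and $\zeta\in C_0^\infty(B_{r/2}(x_0))$ equal to $1$ on $B_{r/4}(x_0)$. Both have values in $[0,1]$ and gradients bounded by $C/r$. Put $\psi:=\sqrt u$ and
\[
k(t):=\frac{\io\chi^2u}{\io\chi^2},\qquad P(t)^2:=\int_{\Omega_r}\Big(\frac{|\nabla u|^2}u+u|\nabla v|^2\Big),\qquad Q(t):=\|\psi-\sqrt k\|_{L^2(\Omega_r)}.
\]
For $c\ge0$ the triangle inequality gives $|\sqrt k-c|\,\|\chi\|_2\le\|\chi(\psi-c)\|_2$. Together with (\ref{p1}) this shows that
\begin{equation}\label{c2}
\int_\tau^{T'}Q^2\le Cr^nE(r),\qquad\int_\tau^{T'}P^2\le(1+V^2)r^{n-2}J(r)+CL^2r^n.
\end{equation}
The Cauchy--Schwarz inequality and the identity $k'\io\chi^2=-2\io\chi\nabla\chi\cdot\mathbf j-\rho\io\chi^2uz$ give
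\[
|k'|\le Cr^{-1-\frac n2}\sqrt k\,P+\rho\sigma k.
\]
As $\int_{\Omega_{r/2}}u\le Ckr^n$, we also have $\io\zeta|u-k|\le C\min\{\sqrt k\,r^{n/2}Q,\,kr^n\}$. The second and third terms on the right of (\ref{c1}) are therefore at most $\frac CrPQ+C\rho\sigma\int_{\Omega_r}u$.

For the first term we apply the inequality $|s\ln s|\le C(|s-1|+|s-1|^{1+1/n})$ with $s=\psi/\sqrt k$. We then use (\ref{GN}) on $\Omega_{r/2}$, where $\|\psi-\sqrt k\|^2_{L^2(\Omega_{r/2})}\le Ckr^n$. This yields
\[
\int_{\Omega_{r/2}}u\ln^2\frac uk\le CQ^2+Ck^{-\frac1n}\int_{\Omega_{r/2}}|\psi-\sqrt k|^{2+\frac2n}\le C(Q^2+rPQ).
\]
So the first term is at most $\frac CrP(Q^2+rPQ)^{1/2}$. By Young's inequality, for each $\eta>0$ the right side of (\ref{c1}) is bounded by
\[
\eta P^2+C(\eta)\frac{Q^2}{r^2}+C\rho\sigma\int_{\Omega_r}u+\int_{\Omega_r}u|b|^2.
\]
We integrate over $(\tau,T')$ and use $\io\zeta H(\cdot,\tau)\le C_\tau r^n$, (\ref{abs}) and (\ref{c2}). Multiplying by $2(r/4)^{2-n}$ and choosing $\eta$ small, we arrive at (\ref{c0}).
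\qed

To estimate $E$ on smaller balls, we cut the cylinder into pieces of parabolic shape.

\begin{defi}\label{win}
The {\em windows of size $r$} are indexed by the times $t_0=T'-ir^2>\tau$, $i\in\mathbb N_0$. In each window we use the variables $(x,t)$ that correspond to $(x_0+rx,t_0+r^2t)$, where $t\in[-2,0]$. We put $\omega_s:=\frac1r(\Omega_{sr}-x_0)$ and
\[
\tu:=r^2u,\qquad\psi:=\sqrt{\tu},\qquad f:=r\tu\nabla v,\qquad g:=-r^2\rho z\tu,\qquad\phi:=\frac{|f|+|g|}\psi,
\]
with $u$, $\nabla v$ and $z$ evaluated at the original point. With $q:=\frac{2n+2}{n+2}$ we set
\[
X^2:=\int_{-2}^0\int_{\omega_1}(|\nabla\psi|^2+\phi^2),\qquad Y^2:=\int_{-2}^0\|\phi\|_{L^q(\omega_1)}^2dt.
\]
The symbol $\sum$ without an index denotes summation over these windows.
\end{defi}
Thus $\tu_t=\Delta\tu-\nabla\cdot f+g$, with $(\nabla\tu-f)\cdot\nu=0$ on the rescaled boundary of $\Omega$. The heat kernel of the rescaled domain satisfies (\ref{G}) with the same constants. Because $q<2$, smallness of $\xi$ in the mean suffices to make $Y$ small.

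\begin{lem}\label{XY}
We have
\begin{equation}\label{w1}
\sum X^2\le CJ(r)+C_\tau\Lambda r^{\frac32},\qquad\sum Y^2\le C\,\Xi(r)^{\frac1{n+1}}J(r)+C_\tau\Lambda r^{\frac32}.
\end{equation}
Moreover, for each window there is a number $c>0$ such that
\begin{equation}\label{w2}
\int_{-2}^0\|\psi-c\|^2_{W^{1,2}(\omega_1)}dt\le CX^2,\qquad\sup_{t\in(-2,0)}\|\psi\|_{L^2(\omega_{1/2})}\le C(c+X).
\end{equation}
\end{lem}
\proof
The intervals $(t_0-2r^2,t_0)$ lie in $(\tau-2r^2,T')$ and cover each point at most twice. On $\bom\times[\frac\tau2,\tau]$ the functions $u$, $|\nabla u|^2/u$, $|\nabla v|$ and $z$ are bounded by $C_\tau$. By (\ref{p1}), (\ref{abs}) and the boundedness of $\rho\sigma$, we thus have
\[
\Phi:=\sum\int_{-2}^0\phi^2dt\le4r^2\xi^2I+\Phi_0\quad\mbox{in }\omega_1,
\qquad\mbox{where $\Phi_0\ge0$ and }\int_{\omega_1}\Phi_0\le C_\tau\Lambda r^{\frac32}.
\]
Likewise $\sum\int_{-2}^0|\nabla\psi|^2dt\le r^2I+C_\tau r^4$. As $\int_{\omega_1}r^2I=J(r)$ and $\xi\le V$, the first inequality in (\ref{w1}) follows. Since $\frac1q=\frac12+\frac1{2n+2}$, the inequalities of Minkowski and H\"older give
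\[
\Big(\sum Y^2\Big)^{\frac12}\le\|\sqrt\Phi\|_{L^q(\omega_1)}\le2\|\xi\|_{L^{2n+2}(\omega_1)}J(r)^{\frac12}+C\|\sqrt{\Phi_0}\|_{L^2(\omega_1)}.
\]
This implies the second.

Let $k(t)$ be the mean of $\tu(\cdot,t)$ with weight $\chi^2$, where $\chi$ is the rescaled cut-off function from the proof of Lemma \ref{cac}. Testing the equation for $\tu$ by $\chi^2$ gives
\[
|k'|\le C\sqrt k\big(\|\nabla\psi\|_{L^2(\omega_1)}+\|\phi\|_{L^2(\omega_1)}\big).
\]
Hence $|\sqrt{k(t)}-c|\le CX$ for $c:=\sqrt{k(0)}$. Poincar\'e's inequality and the triangle inequality used for (\ref{c2}) give $\|\psi-\sqrt k\|_{L^2(\omega_1)}\le C\|\nabla\psi\|_{L^2(\omega_1)}$. Since also $\|\psi\|_{L^2(\omega_{1/2})}\le C\sqrt k$, we obtain (\ref{w2}).
\qed

We can now prove the decay estimate on which our regularity argument rests.

\begin{lem}\label{dec}
There exist $\theta\in(0,1)$ and $\eps>0$, independent of $\tau,T',x_0$ and $r$, with the following property. If $i\in\mathbb N_0$ and $\Xi(\theta^lr)\le\eps$ for all integers $0\le l<i$, then
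\begin{equation}\label{d0}
J(\theta^ir)\le\theta^{\frac i2}\big(J(r)+C_\tau\Lambda r^{\frac32}\big).
\end{equation}
\end{lem}
\proof
{\em Step 1.} We claim that in each window, for all $\vartheta\in(0,\frac14]$,
\begin{equation}\label{d1}
\int_{-1}^0\min_{c'\ge0}\int_{\omega_\vartheta}(\psi-c')^2\,dx\,dt\le C\vartheta^{n+1}X^2+CXY.
\end{equation}
Take $c$ from Lemma \ref{XY}. Let $\zeta$ be a smooth cut-off function which is supported in $B_1\times(-2,0]$ and equals $1$ on $B_{1/2}\times[-\frac32,0]$. For $(x,t)\in\overline{\omega_{1/4}}\times[-1,0]$ we test the equation for $\tu-c^2$ by $\zeta(y,s)G(x,y,t-s)$, where $G$ is the kernel of the rescaled domain. This gives $\tu-c^2=h+R$ with
\begin{align*}
h(x,t)&:=\int_{-2}^t\int_{\omega_1}\Big\{(\tu-c^2)(\zeta_sG+\nabla\zeta\cdot\nabla_yG)-G\,\nabla\tu\cdot\nabla\zeta\Big\}dy\,ds,\\
R(x,t)&:=\int_{-2}^t\int_{\omega_1}\Big\{f\cdot\nabla_y(\zeta G)+\zeta gG\Big\}dy\,ds.
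\end{align*}
By (\ref{w2}), $\int_{-2}^0\int_{\omega_1}(|\tu-c^2|+|\nabla\tu|)\le C(c+X)X$. In the integral defining $h$, only points with $|x-y|\ge\frac14$ or $t-s\ge\frac12$ contribute. So (\ref{G}) provides $c_1\ge1$ such that
\[
|h|+|\nabla h|\le c_1(c+X)X\qquad\mbox{in }\overline{\omega_{1/4}}\times[-1,0].
\]
Next, $|f|+|g|\le c\phi+|\psi-c|\phi$, so that $|R|\le cR_1+R_2$. Here $R_1$ and $R_2$ are the space-time convolutions of $\phi$ and $|\psi-c|\phi$, extended by zero outside $\omega_1\times(-2,0)$, with the kernel $Ct^{-(n+1)/2}e^{-|x|^2/(Ct)}$, $0<t<2$. This kernel belongs to $L^1((0,2);L^p(\R^n))$ for $p=1$ and for $1-\frac1p=\frac1{2n+2}$. The exponent conjugate to $q$ is $2+\frac2n$, and $W^{1,2}(\omega_1)\hookrightarrow L^{2+2/n}(\omega_1)$. Young's convolution inequality and (\ref{w2}) therefore yield
\[
\|R_1\|_{L^2(\R^{n+1})}\le CY,\qquad\|R_2\|_{L^1(\R^{n+1})}\le CXY.
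\]
With $\ell(t):=(c^2+h(0,t))_+$ we now have
\begin{equation}\label{d2}
|\tu-\ell|\le\alpha+R_2\quad\mbox{in }\omega_\vartheta\times(-1,0),\qquad\mbox{where }\alpha:=C\vartheta(c+X)X+cR_1.
\end{equation}
If $c\le4c_1X$, then (\ref{d1}) follows from $(\psi-\sqrt\ell)^2\le|\tu-\ell|$ by integrating (\ref{d2}). If $c>4c_1X$, then $\ell\ge\frac{c^2}2$, and hence
\[
(\psi-\sqrt\ell)^2\le\min\Big\{|\tu-\ell|,\frac{2(\tu-\ell)^2}{c^2}\Big\}\le\frac{8\alpha^2}{c^2}+2R_2\le C(\vartheta^2X^2+R_1^2+R_2).
\]
As $Y\le CX$, this again gives (\ref{d1}).

{\em Step 2.} We sum (\ref{d1}) over the windows and use $XY\le\vartheta^{n+1}X^2+\vartheta^{-n-1}Y^2$. By (\ref{w1}),
\begin{equation}\label{d3}
E(\vartheta r)\le C\vartheta J(r)+\vartheta^{-2n-1}\Big(C\,\Xi(r)^{\frac1{n+1}}J(r)+C_\tau\Lambda r^{\frac32}\Big).
\end{equation}
On the other hand, iterating (\ref{c0}) shows that for $N\ge2$,
\[
J(4^{-N}r)\le8^{1-N}J(\tfrac r4)+C\sum_{l=1}^{N-1}8^{l+1-N}E(4^{-l}r)+C_\tau\Lambda r^{\frac32}.
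\]
We insert (\ref{d3}) and note that $J(\frac r4)\le4^nJ(r)$ and $\sum_{l=1}^{N-1}8^{l+1-N}4^{-l}\le8\cdot4^{-N}$. With $c_2$ independent of $N$, this gives
\[
J(4^{-N}r)\le\Big(c_24^{-N}+C(N)\,\Xi(r)^{\frac1{n+1}}\Big)J(r)+C(N)C_\tau\Lambda r^{\frac32}.
\]
Fix $\theta=4^{-N}$ with $c_2\theta\le\frac14\sqrt\theta$, and then $\eps$ with $C(N)\eps^{1/(n+1)}\le\frac14\sqrt\theta$. Then $\Xi(r)\le\eps$ implies $J(\theta r)\le\frac12\sqrt\theta J(r)+C_\tau\Lambda r^{3/2}$. Under the hypothesis of the lemma, the numbers $y_l:=\theta^{-l/2}J(\theta^lr)$ thus satisfy $y_{l+1}\le\frac12y_l+C_\tau\Lambda r^{3/2}$ for $l<i$. This proves (\ref{d0}).
\qed

The preceding estimates are linear in $\Lambda$. This allows us to bound $\Lambda$ independently of $T'$.

\begin{lem}\label{Lam}
Suppose that either $T<\infty$, or $T=\infty$ and $|B_1|\,\|v(\cdot,\tau)\|_\infty\le\eps$. Then $\Lambda\le C_\tau$. In the second case we moreover have $J(r)\le C_\tau\sqrt r$.
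\end{lem}
\proof
For $r\in[\theta r_\tau,r_\tau]$ we have $J(r)\le C_\tau\Lambda$ by Lemma \ref{cac}. In the second case $\Xi\le\eps$ for all centers and radii, so Lemma \ref{dec} gives $J(r)\le C_\tau\Lambda\sqrt r$ for all $r\le r_\tau$. In the first case $E(r)\le A(r)\le(T+1)Mr^{-1/2}$, and iterating (\ref{c0}) gives $J(r)\le C_\tau\Lambda r^{-1/2}$. By (\ref{p1}), in both cases $F:=\int_\tau^{T'}u|\nabla v|\,dt$ satisfies
\[
[F]_s\le C_\tau\sqrt\Lambda\,s^{-\frac54}\qquad\mbox{for all }s\in(0,\sqrt2].
\]
We use (\ref{Duh}) with $t_1:=\max\{\tau,t-1\}$. Its first term on the right is then bounded by $C_\tau$, and its last term is nonpositive. We apply $e^{s^2\Delta}$ with $s\in(0,1]$ and integrate over $t\in(j,j+1)\cap(\tau,T')$. By (\ref{GM}),
\[
\Big[\int_{(j,j+1)\cap(\tau,T')}u\,dt\Big]_s\le C_\tau+C\int_0^1\frac{[F]_{\sqrt{s^2+t}}}{\sqrt{s^2+t}}\,dt\le C_\tau\sqrt\Lambda\,s^{-\frac14}.
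\]
Consequently,
\begin{equation}\label{ML}
M\le C_\tau(L+\sqrt M).
\end{equation}
To estimate $L$, we write
\[
W(\cdot,t)=\int_0^{t-\tau}K_w(s)\Big\{w(\cdot,\tau)+\int_\tau^{t-s}uz\Big\}ds.
\]
The function $F_1:=\int_\tau^tuz$ dominates the inner integral. It satisfies $\|F_1\|_1\le CS(t)$, and $[F_1]_s\le S(t)Ms^{-1/2}$ for $s\le1$. We split the outer integral at a small $h>0$. For $s<h$ we use (\ref{GM}), and for $s>h$ we use $\|\nabla K_w(s)\varphi\|_\infty\le C(h)e^{-s}\|\varphi\|_1$. This gives
\[
\|\nabla W(\cdot,t)\|_\infty\le C_\tau+S(t)\big(Ch^{\frac14}M+C(h)\big).
\]
By (\ref{S}), $e^{-W}S(t)\le C_\tau(1+W)e^{-W}\le C_\tau$. Hence (\ref{b}) shows that $L\le C_\tau(h^{1/4}M+C(h))$, with $C_\tau$ independent of $h$. Inserting this into (\ref{ML}) and taking $h$ small, we obtain first $M\le C_\tau$ and then $L\le C_\tau$.
\qed

\section{A Morrey bound for $\nabla v$. Global existence and boundedness of $u$}\label{s5}
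If $T<\infty$, we must still verify the hypothesis of Lemma \ref{dec} at points where $v$ does not tend to zero. At such points $\int_0^Tu(x_0,t)\,dt$ is finite. We transfer this information to spatial averages by the logarithmic method of Nash and Moser (\cite{Nash}, \cite{Moser}). It applies here because the weight $e^v$ is bounded and nonincreasing in time.

\begin{lem}\label{gr}
For each $\eta\in(0,1)$ there is $C(\eta)>0$ such that in every window,
\[
\Big|\Big\{(x,t)\in\omega_{1/4}\times(-1,0)\ :\ \tu(x,t)>C(\eta)\int_{-1}^0\tu(0,s)\,ds\Big\}\Big|\le\eta.
\]
\end{lem}
\proof
In the rescaled variables let $\mu:=e^v$ and $\ta:=\tu\exp(-v+(t+2)\sup_{(0,T)}\rho\sigma)$. Then $\frac1C\tu\le\ta\le C\tu$, $1\le\mu\le e^V$ and $\mu_t\le0$. By (\ref{a}), $\mu\ta_t\ge\nabla\cdot(\mu\nabla\ta)$, with a homogeneous Neumann condition on the rescaled boundary of $\Omega$.

Suppose that $\ta>k>0$ on a subset of $\omega_{1/4}\times(-1,0)$ of measure greater than $\eta$. It suffices to show that $\varphi:=(\ln\frac k{\ta})_+$ satisfies
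\begin{equation}\label{g0}
\varphi(0,t)\le C(\eta)\qquad\mbox{for all }t\in(-\tfrac\eta4,0),
\end{equation}
since this implies $k\le C(\eta)\int_{-1}^0\tu(0,s)\,ds$.

Approximating the positive part by smooth convex functions, we see that $\mu\varphi_t\le\nabla\cdot(\mu\nabla\varphi)-\mu|\nabla\varphi|^2$ holds weakly, up to that boundary. Let $\zeta\in C_0^\infty(B_1)$ be radially nonincreasing with $\zeta=1$ on $B_{1/2}$. Since $\mu_t\le0\le\varphi$, the Lipschitz function $y(t):=\int_{\omega_1}\mu\zeta^2\varphi$ satisfies
\begin{equation}\label{g1}
y'+\frac12\int_{\omega_1}\zeta^2|\nabla\varphi|^2\le c_1:=2e^V\int_{B_1}|\nabla\zeta|^2\qquad\mbox{a.e.~in }(-1,0).
\end{equation}
Let $\Sigma$ be the set of $t\in(-1,0)$ for which $\varphi(\cdot,t)$ vanishes on a subset of $\omega_{1/4}$ of measure at least $\frac\eta2$. As $|B_{1/4}|\le\frac12$, we have $|\Sigma|\ge\eta$. For $t\in\Sigma$ and $s\in[\frac12,1]$, Poincar\'e's inequality gives $\int_{\omega_s}\varphi^2\le C(\eta)\int_{\omega_s}|\nabla\varphi|^2$. Now $\zeta^2$ is an average of the characteristic functions of the balls $B_s$ with $s\in[\frac12,1]$. Hence $y^2\le C(\eta)\int_{\omega_1}\zeta^2|\nabla\varphi|^2$ on $\Sigma$.

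It follows that $y_1(t):=y(t)-c_1(t+1)$ is nonincreasing, and that $(1/y_1)'\ge1/C(\eta)$ a.e.~on $\Sigma$ as long as $y_1>0$. Since $|\Sigma\cap(-1,-\frac\eta2)|\ge\frac\eta2$, we get $y\le C(\eta)$ on $[-\frac\eta2,0]$. By (\ref{g1}) and Poincar\'e's inequality,
\[
\int_{-\eta/2}^0\int_{\omega_{1/2}}\varphi^2\le C(\eta).
\]
Using $\mu_t\le0$ again, for all $p\ge2$ and all smooth cut-off functions $\chi=\chi(x,t)$ with spatial support in $B_{1/2}$ we have
\[
\frac d{dt}\int_{\omega_1}\mu\chi^2\varphi^p+\int_{\omega_1}\chi^2|\nabla\varphi^{\frac p2}|^2\le4e^V\int_{\omega_1}\big(|\nabla\chi|^2+|\chi\chi_t|\big)\varphi^p.
\]
These are the energy inequalities from which Moser's iteration (\cite{Moser}) bounds the supremum of $\varphi$ over $\omega_{1/4}\times(-\frac\eta4,0)$ by $C(\eta)\|\varphi\|_{L^2(\omega_{1/2}\times(-\eta/2,0))}$. This proves (\ref{g0}).
\qed

Summation over the windows now gives an inequality of Harnack type for $U$. Its constant does not depend on $\tau$.

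\begin{lem}\label{har}
If $T<\infty$, then
\[
\limsup_{i\to\infty}\ \sup_{T'\in(\tau,T)}(A+J)(4^{-i}r_\tau)\le C\int_\tau^Tu(x_0,t)\,dt.
\]
\end{lem}
\proof
Denote the integral on the right by $U_*$; we may assume that it is finite. In each window, (\ref{GN}) and (\ref{w2}) give
\[
\|\tu\|_{L^{1+1/n}(\omega_{1/4}\times(-1,0))}\le C(c+X)^2\le C\int_{-1}^0\int_{\omega_1}\tu+CX^2.
\]
By Lemma \ref{gr} and H\"older's inequality,
\[
\int_{-1}^0\int_{\omega_{1/4}}\tu\le C(\eta)\int_{-1}^0\tu(0,s)\,ds+C\eta^{\frac1{n+1}}\Big(\int_{-1}^0\int_{\omega_1}\tu+X^2\Big).
\]
We sum over the windows and use (\ref{w1}) and Lemma \ref{Lam} to obtain
\[
A(\tfrac r4)\le C\eta^{\frac1{n+1}}\big(A(r)+J(r)\big)+C(\eta)\big(U_*+C_\tau r^{\frac32}\big).
\]
By (\ref{c0}), also $J(\frac r4)\le\frac18J(r)+c_1A(r)+C_\tau r^{3/2}$, with $c_1$ independent of $\tau$. For a small $\eta$, again independent of $\tau$, the function $\Psi:=J+4c_1A$ therefore satisfies
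\[
\Psi(\tfrac r4)\le\tfrac12\Psi(r)+CU_*+C_\tau r^{\frac32}.
\]
As $\Psi(r_\tau)\le C_\tau$, the claim follows by iteration.
\qed

We can now bound $\nabla v$ in a Morrey space which is subcritical for the first equation in (\ref{0}).

\begin{lem}\label{mor}
There exist $\delta>0$ and $C>0$ such that
\begin{equation}\label{mo}
[\nabla v(\cdot,t)]_s\le Ce^{-\delta t}s^{-\frac34}\qquad\mbox{for all $s\in(0,\sqrt2]$ and }t\in(0,T).
\end{equation}
\end{lem}
\proof
If $T=\infty$, then by Lemma \ref{low} we can fix $\tau$ as required in Lemma \ref{Lam}. That lemma gives $L\le C_\tau$ and $[I]_s\le C_\tau s^{-3/2}$, uniformly in $T'$. By Lemma \ref{low}, $U$ grows at least linearly in $t$, uniformly in $x$. So (\ref{mo}) follows from (\ref{p2}) and the boundedness of $\nabla v$ for $t\le\tau$.

Now let $T<\infty$. By (\ref{p2}), Lemma \ref{Lam} and compactness of $\bom$, it is enough to find for each $x_*\in\bom$ some $\tau$, $r$ and $c_1$ such that
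\begin{equation}\label{mo1}
J(\theta^ir)\le c_1\theta^{\frac i2}\qquad\mbox{for all $i\in\mathbb N_0$, $T'\in(\tau,T)$ and centers }x_0\in\bom\cap B_r(x_*).
\end{equation}

{\em Case 1:} $\int_0^Tu(x_*,t)\,dt=\infty$. Then $v(x_*,t)\to0$ as $t\nearrow T$. By continuity we can choose $\tau$ and $r\le r_\tau$ such that $|B_1|v(\cdot,\tau)\le\eps$ in $\Omega_{2r}(x_*)$. Then $\Xi(s)\le\eps$ for all $s\le r$ and all the centers in question, and (\ref{mo1}) follows from Lemma \ref{dec}.

{\em Case 2:} $\int_0^Tu(x_*,t)\,dt<\infty$. Let $\eta>0$. We apply Lemma \ref{har} at $x_*$ and use that $\Omega_r(x_0)\subset\Omega_{2r}(x_*)$. Taking first $\tau$ close to $T$ and then a suitable small $r$, we achieve
\[
A(r)+J(r)+C_\tau\Lambda r^{\frac32}\le\eta\qquad\mbox{for all $T'\in(\tau,T)$ and }x_0\in\bom\cap B_r(x_*),
\]
with $C_\tau$ as in (\ref{d0}). Let $\widehat A(s)$ be the mean of $U(\cdot,T')$ over $\Omega_s$; it is comparable to $A(s)$. As $|\nabla\sqrt{U(\cdot,T')}|^2\le\frac14I$, Poincar\'e's inequality on $\Omega_s$ gives
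\begin{equation}\label{mo2}
\widehat A(\theta s)^{\frac12}\le\widehat A(s)^{\frac12}+CJ(s)^{\frac12}.
\end{equation}
Suppose that $\Xi(\theta^lr)\le\eps$ for all $l<i$. Then $J(\theta^lr)\le\eta\theta^{l/2}$ for $l\le i$ by Lemma \ref{dec}. Summing (\ref{mo2}), we obtain $\Xi(\theta^ir)\le VA(\theta^ir)\le c_2\eta$, with $c_2>0$ independent of $i$, $\eta$ and $\tau$. We choose $\eta:=\eps/c_2$ at the outset. By induction $\Xi(\theta^ir)\le\eps$ for all $i$, and (\ref{mo1}) follows.
\qed

Boundedness of $u$ and global existence now follow from the variation-of-constants formula.

\begin{lem}\label{glob}
We have $T=\infty$, and $u$ is bounded in $\Omega\times(0,\infty)$.
\end{lem}
\proof
By (\ref{GM}) and (\ref{mo}), for $s\in(0,1]$ and $t\in(0,T)$,
\begin{equation}\label{ker}
\sup_{x\in\Omega}\io\big(|\nabla_xG|+|\nabla_yG|\big)(x,y,s)|\nabla v(y,t)|\,dy\le Cs^{-\frac78}e^{-\delta t}.
\end{equation}
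For $0<h<\min\{1,T\}$ and $t\in(h,T)$, formula (\ref{Duh}) with $t_1=t-h$ thus gives
\[
\|u(\cdot,t)\|_\infty\le Ch^{-\frac n2}+Ch^{\frac18}\sup_{s\le t}\|u(\cdot,s)\|_\infty.
\]
Taking $h$ small, we see that $u$ is bounded in $\Omega\times(0,T)$.

Suppose that $T<\infty$. Then $z$ is bounded by Lemma \ref{z}, and $w$ is bounded by comparison. Heat semigroup estimates then bound $\nabla w$ and $\nabla z$. By (\ref{a}), $a_t-\Delta a-\nabla v\cdot\nabla a$ is bounded, so (\ref{ker}) yields
\[
\|\nabla a(\cdot,t)\|_\infty\le Ch^{-\frac12}+Ch^{\frac18}\sup_{s\le t}\|\nabla a(\cdot,s)\|_\infty\qquad\mbox{for }t\in(h,T).
\]
Hence $\nabla a$ is bounded. So is $\nabla v$, because $\nabla v_t=-(u+w+uv)\nabla v-v(e^v\nabla a+\nabla w)$. This contradicts Lemma \ref{loc}.
\qed

\section{Large time behavior. Proof of Theorem \ref{main}}\label{s6}
The mean $\ou(t)$ of $u(\cdot,t)$ is nonincreasing. By Lemma \ref{low}, its limit
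\[
u_\infty:=\lim_{t\to\infty}\ou(t)
\]
is positive. Below, $\delta$ denotes a positive constant which may decrease from line to line. We first show that $u$ becomes homogeneous at an integrable rate.

\begin{lem}\label{osc}
The function $d(t):=\|u(\cdot,t)-\ou(t)\|_\infty$ satisfies
\begin{equation}\label{o1}
d(t)\le Ce^{-\delta t}+C\rho\int_0^te^{-\delta(t-s)}\sigma(s)\,ds\qquad\mbox{for all }t>0.
\end{equation}
In particular, $\int_0^\infty d<\infty$, and $d(t)\to0$ as $t\to\infty$.
\end{lem}
\proof
We subtract the mean in (\ref{Duh}) with $t_1=0$, and use that $\|e^{t\Delta}\varphi\|_\infty\le Ce^{-\delta t}\|\varphi\|_\infty$ if $\overline\varphi=0$. The inner integral in the haptotaxis term has mean zero. By (\ref{ker}), the boundedness of $u$ and the semigroup property, it is bounded by $C(1+(t-s)^{-7/8})e^{-\delta(t-s)}e^{-\delta s}$. This proves (\ref{o1}). The other claims follow because $\rho\sigma\in L^1((0,\infty))$.
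\qed

This integrability excludes all supercritical limits, and also the critical one.

\begin{lem}\label{thr}
If $\rho>0$, then $(\beta-1)u_\infty<1$.
\end{lem}
\proof
Otherwise $\beta>1$ and $(\beta-1)\ou(t)\ge1$ for all $t$. The positive function $y(t):=\io(\beta w+z)$ then satisfies
\[
y'(t)=\io\big((\beta-1)u-1\big)z\ge(\beta-1)\io(u-\ou)z\ge-(\beta-1)d(t)y(t).
\]
By Lemma \ref{osc} we get $\inf_{t>0}y(t)>0$. This contradicts the integrability of $m$ asserted by Lemma \ref{sum}.
\qed

From now on let $\gamma:=u_\infty$, $\lambda:=\lambda(\gamma)$ and
\[
p:=\frac{e^{-\lambda t}w}\gamma,\qquad q:=\frac{e^{-\lambda t}z}{1+\lambda},\qquad\alpha_1:=1+\lambda>0,\qquad\alpha_2:=1+\lambda+\gamma.
\]
Since $\alpha_1\alpha_2=\beta\gamma$, these functions solve the Neumann problem for
\begin{equation}\label{pq}
\left\{\begin{array}{l}
p_t=D_w\Delta p+\alpha_1(q-p)+\frac{\alpha_1}\gamma(u-\gamma)q,\\[1mm]
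q_t=D_z\Delta q+\alpha_2(p-q)-(u-\gamma)q.
\end{array}\right.
\end{equation}
This linear system is cooperative because $u\ge0$. As in \cite{TW5}, we compare with spatially constant functions.

\begin{lem}\label{two}
The function $d_\infty(t):=\|u(\cdot,t)-\gamma\|_\infty$ decays exponentially, and $\frac1C\le p,q\le C$ in $\Omega\times(1,\infty)$.
\end{lem}
\proof
Let $c_1:=\max\{1,\frac{\alpha_1}\gamma\}$. The pairs $(1,1)\exp(\pm c_1\int_0^td_\infty)$ are a supersolution and a subsolution of (\ref{pq}), respectively. As $p$ and $q$ are positive on $\bom$ at $t=1$, comparison gives
\begin{equation}\label{t1}
\frac1C\exp\Big(-c_1\int_0^td_\infty\Big)\le p,q\le C\exp\Big(c_1\int_0^td_\infty\Big)\qquad\mbox{for }t\ge1.
\end{equation}
It thus suffices to prove the first claim. If $\rho=0$, then $d_\infty=d$, and (\ref{o1}) applies. If $\rho>0$, then $\lambda<0$ by Lemma \ref{thr}, while $d_\infty(t)\to0$ by Lemma \ref{osc}. Hence (\ref{t1}) implies $\sigma(t)\le Ce^{\lambda t/2}$. Now $d$ decays exponentially by (\ref{o1}), and so does $\ou(t)-\gamma=\frac\rho{|\Omega|}\int_t^\infty\io uz$.
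\qed

It remains to identify the profile of $(w,z)$.

\begin{lem}\label{prof}
There is $\kappa>0$ such that $\|p(\cdot,t)-\kappa\|_\infty+\|q(\cdot,t)-\kappa\|_\infty\le Ce^{-\delta t}$ for all $t>0$.
\end{lem}
\proof
By Lemma \ref{two}, the terms in (\ref{pq}) containing $u-\gamma$ are bounded by $Ce^{-\delta t}$. Therefore
\[
|(\alpha_2\overline p+\alpha_1\overline q)'|+|(\overline p-\overline q)'+(\alpha_1+\alpha_2)(\overline p-\overline q)|\le Ce^{-\delta t}.
\]
So $\overline p$ and $\overline q$ converge exponentially to a common limit $\kappa$, which is positive by Lemma \ref{two}. Next, $y:=\alpha_2\|p-\overline p\|_2^2+\alpha_1\|q-\overline q\|_2^2$ satisfies
\[
\frac12y'+\alpha_2D_w\|\nabla p\|_2^2+\alpha_1D_z\|\nabla q\|_2^2+\alpha_1\alpha_2\|(p-\overline p)-(q-\overline q)\|_2^2\le Ce^{-\delta t}.
\]
By Poincar\'e's inequality, $y$ decays exponentially. Finally, $p$, $q$ and the zero-order terms in (\ref{pq}) are bounded, so $\nabla p$ and $\nabla q$ are bounded for $t\ge1$. The claim follows from the inequality $\|\varphi\|_\infty\le C\|\varphi\|_{W^{1,\infty}(\Omega)}^{n/(n+2)}\|\varphi\|_2^{2/(n+2)}$.
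\qed

\noindent{\sc Proof} of Theorem \ref{main}.\quad
Existence and uniqueness are given by Lemmas \ref{loc} and \ref{glob}. Lemma \ref{two} contains the first estimate in (\ref{m1}). It also implies the second, since $v\le V\exp(-u_\infty t+\int_0^\infty d_\infty)$. Lemma \ref{prof} gives (\ref{m2}). If $\rho=0$, then $\ou$ is constant, and (ii) follows from the sign of $\lambda(\ou_0)$. If $\rho>0$, then $u_\infty<\frac1{(\beta-1)_+}$ and $\lambda<0$ by Lemma \ref{thr}.

For the last statement in (i), let $\rho>0$ and $0<\gamma_0<\gamma_1<\frac1{(\beta-1)_+}$. The function $h(s):=\ln s-(\beta-1)s$ is strictly increasing on $(0,\frac1{(\beta-1)_+})$. Choose constant data with $u_0=\gamma_1$ and $\rho(\beta w_0+z_0)=h(\gamma_1)-h(\gamma_0)$. The corresponding solution is spatially constant, and differentiation shows that $h(u)-\rho(\beta w+z)$ is conserved. Letting $t\to\infty$ gives $h(u_\infty)=h(\gamma_0)$, and hence $u_\infty=\gamma_0$.
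\qed

\end{document}
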